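# Identification of Rational Expectations Models at the Zero Lower Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show that the zero lower bound (ZLB) identifies the dynamic effects of anticipated interest rate policy in linear rational expectations models, using only the policy rate and the outcomes of interest. The model may have any number of latent variables and shocks, unknown leads and lags, serial correlation of unknown order, measurement error, and agents who know more than the econometrician. No external instrument or invertibility assumption is needed. Without the bound, these effects are completely unidentified. With it, they are point-identified whenever the regime at arbitrarily many future dates can occasionally be predicted. I derive this condition from primitive assumptions for fat-tailed and Gaussian shocks. When unconventional policy offsets the bound only in part, policy trade-offs such as the Phillips curve remain point-identified.

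## 1. Introduction

The zero lower bound (ZLB) can keep the policy rate away from its desired level for years. Mavroeidis (2021) showed that this has an econometric benefit, because the change in the economy's behavior at the bound reveals the causal effect of monetary policy. His setting is a structural vector autoregression (SVAR) with Gaussian shocks, a known lag length, as many shocks as observed series, and no expectation terms. The models used for policy analysis are different. Their agents anticipate the bound, many of their variables are unobserved, and their shocks are numerous and persistent. This paper shows that the ZLB identifies the effects of policy in such models, even when the econometrician does not know which of them generated the data.

The argument has two steps. First, if two linear models with different policy effects fit the same data, then forecasts of the policy rate obey a fixed linear recursion in the horizon. So do forecasts of the wedge between the actual and the desired rate. Second, the ZLB is incompatible with such a recursion. After a large expansionary shock, the wedge is expected to be almost zero for a long time, and a fixed recursion would force its long-run forecast to be almost zero too. But the long-run forecast is the unconditional mean, which is positive because the bound sometimes binds.

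The problem that this solves is an old one. When lag lengths and serial correlation are unknown, lagged endogenous variables cannot identify a linear dynamic system (Hatanaka, 1975), and expectations make matters worse (Sims, 1980). The same difficulty affects the Phillips curve (Mavroeidis, Plagborg-Møller and Stock, 2014). Existing solutions restrict the coefficients of an invertible model of given order (Al-Sadoon and Zwiernik, 2019), or use exogenous variables (Zadrozny, 2022), external instruments (Stock and Watson, 2018; Barnichon and Mesters, 2020) or exogenous breaks (Magnusson and Mavroeidis, 2014). Gouriéroux, Monfort and Renne (2020) dispense with invertibility, but need independent non-Gaussian shocks equal in number to the observables. Later work on SVARs with occasionally binding constraints retains a finite-order autoregression with one shock per variable (Aruoba et al., 2022; Ikeda et al., 2024; Duffy and Mavroeidis, 2026).

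The idea that nonlinearity aids identification goes back at least to Fisher (1966). In control engineering it is known that nonlinear or sufficiently complex feedback can identify a backward-looking plant (Gustavsson, Ljung and Söderström, 1977; Gevers et al., 2009). My first step combines that principle with McCallum's (1976) replacement of expectations by realizations. The main work is in the second step, which shows that the ZLB supplies enough variation against rival models of every order, although the equilibrium has no closed form and its state is hidden.

A further contribution concerns counterfactuals. McKay and Wolf (2023) show that the effects of policy news at all horizons suffice to evaluate alternative policy rules in a way that is robust to the Lucas critique. I show that, under the usual timing assumptions of an SVAR, the ZLB identifies all of these effects.

The results have limits. The private sector must be linear. When unconventional policy is active, I identify the trade-offs between outcomes and whether the bound matters, but not the efficacy of that policy. I also do not study the strength of identification in samples of realistic length.

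Section 2 presents the idea in a two-equation model. Section 3 gives the general results, and Section 4 applies them to unconventional policy and the Phillips curve. Proofs are in the Appendix.

## 2. Forward-looking simultaneous equations model

Add expected inflation and persistent shocks to the kinked model of Mavroeidis (2021, Section 2):

$$\pi_t=c+\alpha E_t\pi_{t+1}+\beta r_t+u_t, \tag{1}$$

$$r_t^*=r^n+\gamma\pi_t+v_t,\qquad r_t=\max(r_t^*,0). \tag{2}$$

Here $0\le\alpha<1$ and $\beta<0<\gamma$. The shocks $u_t$ and $v_t$ are ARMA processes of unknown order, and may be correlated. The shadow rate $r_t^*$ is unobserved when negative. Define the wedge

$$\nu_t:=r_t-r_t^*=\max(-r_t^*,0).$$

### 2.1 Identification

Let $F$ be the forward shift, $Fx_t=x_{t+1}$, and let $\mathcal Y_t$ be the information in the observed series up to date $t$.

**Definition.** A stationary integrable scalar process $x_t$ has *finite order* relative to a filtration $\mathcal G_t$ if there is a nonzero real polynomial $p$ such that

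$$E\left[p(F)(x_t-Ex_t)\mid\mathcal G_t\right]=0\quad\text{for all }t. \tag{3}$$

Otherwise it has *infinite order*. A vector has finite order if each element does. When no filtration is named, it is $\mathcal Y_t$.

Any VARMA process with martingale difference innovations has finite order, whatever the number of innovations and their conditional variances. So do forecast errors at a fixed horizon.

Replacing $E_t\pi_{t+1}$ by $\pi_{t+1}$ in (1) shows that $(1-\alpha F)\pi_t-\beta r_t$ has finite order. Suppose the same is true for another pair $(\tilde\alpha,\tilde\beta)$. Eliminating inflation, we find that

$$\left[\beta(1-\tilde\alpha F)-\tilde\beta(1-\alpha F)\right]r_t$$

has finite order. The polynomial in brackets vanishes only if the two pairs coincide. Hence identification can fail only if $r_t$ has finite order.

Without the bound, the usual solution of the model is a VARMA process. Then $r_t$ does have finite order, and every pair $(\tilde\alpha,\tilde\beta)$ fits the data with a suitably redefined shock.

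With the bound, finite order would pass from $r_t$ to $\pi_t$ through (1), and then to $r_t^*$ and $\nu_t$ through (2). The long-run forecast of $\nu_t$ would be a fixed linear combination of finitely many short-run forecasts. If some observed histories make those forecasts arbitrarily small, we get $E\nu_t=0$, which is false. So $(\alpha,\beta)$ is identified.

What remains is to show that such histories exist, even though the econometrician cannot see the shocks. I do this for the general model.

## 3. Rational expectations model with an occasionally binding constraint

The econometrician observes $Y_t=(y_t',r_t)'$, where $y_t$ contains $k-1\ge1$ outcomes. Let $w_t$ be a vector of latent variables of unknown dimension, and let $X_t=(y_t',w_t',r_t^*)'$ have dimension $n$. Agents have information $\mathcal F_t$, to which $X_t$ is adapted, and $E_t$ denotes $E(\cdot\mid\mathcal F_t)$. The model is

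$$\sum_{j=0}^{J}\sum_{h=-J}^{J}E_{t-j}\left(A_{jh}X_{t+h}+a_{jh}r_{t+h}\right)=c+\xi_t,\qquad r_t=\max(r_t^*,0), \tag{4}$$

where the $A_{jh}$ are $n\times n$ and the $a_{jh}$ are $n\times1$. The first $n-1$ equations describe the private sector and the measurement of $y_t$. The last is the rule for the shadow rate.

All processes are integrable and jointly strictly stationary. Expectations are exact, so agents take the risk of future ZLB spells into account. The equilibrium need not be unique and may depend on sunspots.

Define $A(z)=\sum_{j,h}A_{jh}z^h$ and $a(z)=\sum_{j,h}a_{jh}z^h$.

**Assumption 1.** The disturbance $\xi_t$ has finite order relative to $\mathcal F_t$, and $\det A(z)$ is not identically zero.

The elements of $\xi_t$, including the policy shock, may be correlated at all leads and lags. The parameter of interest is the vector of rational functions

$$\theta(z):=\text{the first }k-1\text{ elements of }-A(z)^{-1}a(z). \tag{5}$$

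To interpret it, suppose that $r_t^*$ appears only in the policy rule. This allows forward guidance through lags of the shadow rate; Section 4 adds other unconventional policies. Then $\theta$ depends only on the first $n-1$ equations, so it is invariant to the rule. Consider any fully anticipated policy change with square-summable effects $\Delta X_t$ and $\Delta r_t$, $t\in\mathbb Z$. Those equations imply

$$\sum_t\Delta y_tz^{-t}=\theta(z)\sum_t\Delta r_tz^{-t}$$

almost everywhere on the unit circle. So $\theta$ gives the causal effect of the whole path of interest rates on the whole path of outcomes. In Section 2, $\theta(z)=\beta/(1-\alpha z)$.

### 3.1 Identification

A *structure* consists of coefficients, a filtration and processes that satisfy (4) and Assumption 1. Two structures are observationally equivalent if they imply the same law for $\{Y_t\}$. They may differ in $n$, $J$, the shocks and the information of agents. I say that $\theta$ is identified if it is the same in all structures that are observationally equivalent to the true one.

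#### 3.1.1 Identification of anticipated policy effects

The next two assumptions are imposed on the true structure only.

**Assumption 2.** The process $(y_t,r_t^*)$ is mixing in the sense of ergodic theory, $\Pr(r_t^*>0)>0$, and $\Pr(r_t^*<0)>0$.

**Assumption 3.** For every $N$ there is a set $H$ of $N$ positive integers such that

$$\inf_{B\in\mathcal Y_0,\ \Pr(B)>0}\ \max_{h\in H}\ \min\left\{E(r_h\mid B),\,E(\nu_h\mid B)\right\}=0 .$$

Assumption 3 says that some observed histories, however rare, almost settle the regime at $N$ future dates. The dates need not be consecutive and the regime may differ across them, so oscillating dynamics are allowed.

**Proposition 1.** *Let Assumption 1 hold.*

*(i) If $r_t$ has infinite order, then $\theta$ is identified.*

*(ii) If $r_t$ has finite order, then every choice of coefficients $\{\tilde A_{jh},\tilde a_{jh}\}$ with $\det\tilde A(z)\not\equiv0$ belongs to an observationally equivalent structure.*

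*(iii) If Assumptions 2 and 3 hold, then $r_t$ has infinite order, and so $\theta$ is identified.*

*Remarks.* 1. Parts (i) and (ii) give a necessary and sufficient condition that involves only observables. The data either determine $\theta$ or say nothing about it. These two parts also hold without the bound, and any VARMA solution then falls under (ii).

2. A lower bound alone is not enough. The policy rate has finite order if the economy is i.i.d., as in the static model of Mavroeidis (2021), whose identification argument uses further restrictions. It also has finite order if the economy follows a finite Markov chain, or if the rate follows the affine process with an atom at zero of Monfort et al. (2017).

3. Since $4E(r_h|B)E(\nu_h|B)=E(|r_h^*|\mid B)^2-E(r_h^*|B)^2$, we have

$$\min\{E(r_h|B),E(\nu_h|B)\}\le\frac{\operatorname{var}(r_h^*\mid B)}{4\,|E(r_h^*\mid B)|}.$$

So Assumption 3 holds if, along some sequence of observed events, the forecast variance of the shadow rate becomes negligible relative to its forecast at infinitely many horizons.

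4. With bounded shocks, Assumption 3 may hold only up to some $N$. If some observed event guarantees $\nu_1=\dots=\nu_N=0$, then any polynomial that satisfies (3) for $\nu_t$ has degree at least $N$ (Appendix A.1). A rival structure with a different $\theta$ must be complex enough to generate such a polynomial.

#### 3.1.2 Primitive conditions

Let $\varepsilon_t\in\mathbb R^m$ be i.i.d. and integrable, with mutually independent elements. The number $m$ is arbitrary. For an array $e=(e_{ij})$, where $i\le m$ indexes shocks and $j\ge0$ lags, let $\|e\|=\sum_{i,j}\rho^j|e_{ij}|$, with $\rho\in(0,1)$ fixed. Vectors carry the maximum norm.

Call the equilibrium *stable* if $Z_t:=(y_t',r_t^*)'=G(\varepsilon_t,\varepsilon_{t-1},\dots)$, where, for some constant $K$ and all arrays of finite norm,

$$|G(e)-G(e')|\le K\|e-e'\|,\qquad|G(e)-G^0(e)|\le K, \tag{6}$$

and $G^0(xe)=xG^0(e)$ for all $x\ge0$. Thus the effects of shocks die out, and the effects of large shocks are roughly proportional to their size. A stable equilibrium is mixing, being a function of an i.i.d. sequence.

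Let $G_*$ be the last element of $G$. Let $g_h$ be the last element of $G^0$ at the array with $e_{1h}=1$ and zeros elsewhere. This is the response per unit of the shadow rate, after $h$ periods, to a large positive realization of shock 1.

**Proposition 2.** *Let Assumptions 1 and 2 hold. Suppose the equilibrium is stable and $g_h>0$ for infinitely many $h$. Then each of the following conditions implies Assumption 3, and hence that $\theta$ is identified.*

*(a) Fat tails. For some $\omega>1$, $E|\varepsilon_t|^\omega<\infty$ and $\limsup_{x\to\infty}x^{2\omega-1}\Pr(\varepsilon_{1t}>x)>0$.*

*(b) Gaussian shocks. The shocks are standard Normal, and there are a set $I\ni1$ and constants $c_1>0$ and $0<\rho_2<\rho_1$ such that, for all $j$:*

- *$G_*$ is nondecreasing in $e_{ij}$ for $i\in I$;*
- *$G_*$ has slope at least $c_1\rho_1^j$ in $e_{1j}$;*
- *$G_*$ has absolute slope at most $K\rho_2^j$ in $e_{ij}$ for $i\notin I$.*

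*(c) Recoverability away from the bound. The shock $\varepsilon_{1t}$ is unbounded above and $g_0>0$. For some $q$, $\Pr(r_{-1}>0,\dots,r_{-q}>0)>0$, and $\varepsilon_{1t}1\{r_t>0,\dots,r_{t-q}>0\}$ is $\mathcal Y_t$-measurable.*

*Remarks.* 1. Under (a) and (b), no shock needs to be recoverable from the data.

2. Condition (a) holds for Student $t$ shocks if no shock has fewer degrees of freedom than shock 1. Cúrdia, Del Negro and Greenwald (2014) report evidence of such tails.

3. Condition (b) says that each shock either moves the shadow rate in one direction or dies out faster than shock 1.

4. The measurability in (c) holds in the SVAR of Mavroeidis (2021), because the lags of the shadow rate are observed after enough periods above the bound.

Existence of an equilibrium cannot be taken for granted. Ascari and Mavroeidis (2022) show that the textbook New Keynesian model can have none when adverse shocks are large. So I give a sufficient condition for a stable equilibrium.

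As in Holden (2023), treat the wedge as an anticipated policy shock. If the model without the bound is determinate and has VARMA disturbances driven by $\varepsilon_t$, standard methods (Sims, 2002) give a representation

$$Z_t=\mu+\sum_{j\ge0}\Psi_j\varepsilon_{t-j}+\sum_{j,h\ge0}M_{jh}E_{t-j}\nu_{t-j+h}, \tag{7}$$

where $\mathcal F_t$ is generated by the shocks. Let $\psi_{ij}$ be the element of $\Psi_j$ in the last row and column $i$, which is the response of $r^*$ without the bound. Let $m_{jh}$ be the last element of $M_{jh}$, and let $\kappa(\rho)=\sum_{j,h}|m_{jh}|\rho^{-j}$.

**Proposition 3.** *Suppose $\Psi_j=O(\rho^j)$, $\sum_{j,h}|M_{jh}|\rho^{-j}<\infty$ and $\kappa(\rho)<1$. Then (7) has a stable solution with the following properties.*

*(i) If $\psi_{1h}\ge0$ for all $h$, then $g_h=\psi_{1h}$.*

*(ii) If all $m_{jh}\le0$, and $\psi_{ij}\ge0$ for all $j$, then $G_*$ has slope at least $\psi_{ij}$ in $e_{ij}$.*

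*(iii) If $\psi_{ij}=O(\rho_2^j)$ for some $\rho_2\le\rho$ with $\kappa(\rho_2)<1$, then the slope of $G_*$ in $e_{ij}$ is $O(\rho_2^j)$, uniformly in $e$.*

The bound binds with positive probability whenever the solution without the bound can be negative, since otherwise (7) would reduce to that solution.

In the model of Section 2, $m_{jh}=0$ for $j>0$, and

$$m_{0h}=\frac{\beta\gamma}{1-\beta\gamma}\left(\frac{\alpha}{1-\beta\gamma}\right)^h\le0,\qquad\kappa=\frac{|\beta\gamma|}{1-\alpha+|\beta\gamma|}<1 .$$

Let $u_t$ and $v_t$ be sums of any number of independent AR(1) processes with roots in $(0,1)$, and let inflation be observed with i.i.d. error. Each AR(1) innovation raises the shadow rate at all horizons. Hence, if the innovations are all Gaussian or all Student $t$ with common degrees of freedom, $(\alpha,\beta)$ is identified at every admissible parameter value.

#### 3.1.3 Identification of policy news and counterfactuals

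The effects of *surprise* announcements cannot be identified under Assumption 1 alone. Replacing $E_t$ by $E_{t-1}$ in an equation changes the impact of a surprise, but it only adds a forecast revision to $\xi_t$. Some assumption on timing is needed, and the one made in SVARs suffices.

Suppose that $w_t$ is empty and that the private sector is described by

$$E_t\left[P(F)Y_t\right]=c+\eta_t, \tag{8}$$

where $P(z)$ is a $(k-1)\times k$ matrix of polynomials in $z$ and $z^{-1}$ of unknown degrees. This is the non-policy block of the kinked SVAR of Mavroeidis (2021), with arbitrary expectation terms added.

**Assumption 4.** $E_{t-1}\eta_t=0$; no nonzero linear combination of $E(\eta_t\mid\mathcal Y_t)$ vanishes almost surely; and $P(z)$ has rank $k-1$ at every complex $z\ne0$.

The second condition holds if $\operatorname{cov}(\eta_t,Y_t)$ has full row rank. The third excludes common factors. The shocks $\eta_t$ may be correlated with the policy shock.

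The responses to any policy announcement at date 0 lie in the set

$$\mathcal M=\left\{(\Delta Y_t):\ \Delta Y_t=0\text{ for }t<0,\ \ P(F)\Delta Y_t=0\text{ for }t\ge0\right\}.$$

A policy rule, an announced path of deviations from it and a criterion for selecting equilibria pick out an element of $\mathcal M$.

**Proposition 4.** *Suppose $r_t$ has infinite order. If two observationally equivalent structures satisfy (8) and Assumption 4, then $\tilde P(z)=U(z)P(z)$, where $U(z)$ and $U(z)^{-1}$ are polynomial matrices in $z$. Consequently, $\mathcal M$ is identified within this class.*

The matrix $U$ only recombines the equations and their expected future versions. So the responses to policy news at every horizon are identified, under the actual rule and under any alternative rule.

### 3.2 Estimation

Suppose $r_t$ has infinite order. For outcome $i$, consider pairs of polynomials such that

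$$E\left[p_1(F)(y_{it}-Ey_{it})-p_2(F)(r_t-Er_t)\mid\mathcal Y_t\right]=0. \tag{9}$$

The proof of Proposition 1 shows that nonzero solutions exist and that each satisfies $p_2=\theta_ip_1$. The admissible $p_1$ form an ideal of $\mathbb R[z]$, so the solution of lowest degree is unique up to scale. At a given degree the coefficients lie in a finite-dimensional space, so finitely many bounded functions of the observed history impose the same restrictions as (9).

Thus $\theta_i$ solves a linear instrumental variables problem that satisfies the usual rank condition. There is no need to solve the model or to filter the shadow rate. The rare events in Assumption 3 serve only to establish the rank condition. I leave aside the choice of degree and instruments in finite samples.

## 4. Application

### 4.1 Unconventional policy

Following Mavroeidis (2021), suppose that $r_t$ and $r_t^*$ enter the first $n-1$ equations only through the stance $(1-\lambda)r_t+\lambda r_t^*$. The scalar $\lambda$ measures the efficacy of unconventional policy.

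Assume that the block of $A(z)$ that multiplies $(y_t,w_t)$ in those equations is nonsingular. Let $\bar\theta(z)$ be the implied effect of the stance on $y_t$, defined as in (5). Assume also that the rule involves $r^*$ but not $r$. Substituting the private sector's response into the rule gives the effect $\ell(z)$ of the stance on the shadow rate.

**Proposition 5.** *Let Assumptions 1–3 hold and $\bar\theta\ne0$. Then the identified function is*

$$\theta(z)=\frac{1-\lambda}{1-\lambda\ell(z)}\,\bar\theta(z). \tag{10}$$

*Moreover, $\lambda=1$ if and only if $y_t$ has finite order. If $\lambda\ne1$, every ratio $\bar\theta_i/\bar\theta_j$ with $\bar\theta_j\neq0$ is identified.*

Equation (10) extends the formula for the kink coefficient in Mavroeidis (2021) to every frequency. The hypothesis that the ZLB is irrelevant, $\lambda=1$, is equivalent to a property of the observed series that does not depend on the specification of the model. Whenever it fails, the trade-offs between outcomes are identified without knowledge of $\lambda$.

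### 4.2 The Phillips curve

Suppose one equation of (4) is

$$\pi_t=c+\alpha_fE_t\pi_{t+1}+\alpha_b\pi_{t-1}+\varphi x_t+u_t,\qquad\varphi\ne0,$$

where $x_t$ is the output gap. Let $\pi_t$ and $x_t$ be observed with errors of finite order, and let $\theta_\pi$ and $\theta_x$ be the corresponding elements of $\theta$. If the bound matters for inflation, so that $\theta_\pi\neq0$, then

$$\frac{\theta_x(z)}{\theta_\pi(z)}=\frac{1-\alpha_fz-\alpha_bz^{-1}}{\varphi}.$$

Under Assumptions 1–3 the left-hand side is identified, and therefore so are $\alpha_f$, $\alpha_b$ and $\varphi$. This holds whatever the ARMA order of the cost-push shock, and however unconventional policy enters the other equations.

## 5. Conclusion

In a linear rational expectations economy with unknown dynamics, the data say nothing about the effects of policy. A lower bound on the policy rate changes this, because it prevents forecasts of that rate from obeying any linear recursion. Identification at the ZLB therefore extends to economies with forward-looking agents, omitted variables and noninvertible shocks. Inference when identification is weak, and models with infinitely many leads and lags, remain to be studied.

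## Appendix A: Proofs

### A.1 Proof of Proposition 1

Write $x\equiv0$ if $x_t$ has finite order relative to $\mathcal Y_t$. By iterated expectations, finite order relative to $\mathcal F_t$ implies $x\equiv0$. A Laurent polynomial is a polynomial in $z$ and $z^{-1}$.

**Lemma 1.** *Let $b\ne0$ be a Laurent polynomial.*

*(i) If $x\equiv0$ and $x'\equiv0$, then $x+x'\equiv0$.*

*(ii) $b(F)x\equiv0$ if and only if $x\equiv0$.*

*(iii) $x_{t+h}-E_{t-j}x_{t+h}\equiv0$ for $j\geq 0$.*

*Proof.* By iterated expectations, if $p$ satisfies (3), so does every polynomial multiple of $p$. For (i), take the product of the two polynomials. For (ii), choose $l\geq 0$ such that $z^lb(z)$ is a polynomial. If $p$ works for $x$, then $z^lp$ works for $b(F)x$. If $p$ works for $b(F)x$, then $z^lbp$ works for $x$. For (iii), take $p=z^j$. ∎

A linear recurrence sequence is *nondegenerate* if its characteristic roots are nonzero and no ratio of two distinct roots is a root of unity. I use the following uniform version of the Skolem–Mahler–Lech theorem.

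**Theorem** (Schmidt, 1999). *For every $l$ there is a finite $N_l$ such that every nondegenerate complex linear recurrence sequence of order at most $l$, other than the zero sequence, has at most $N_l$ zeros.*

**Lemma 2.** *Let Assumption 2 hold, let $x$ be $r$ or $\nu$, and suppose $x\equiv0$. There is an $N$ such that every set $H$ of $N$ positive integers satisfies*

$$\inf_{B\in\mathcal Y_0,\ \Pr(B)>0}\ \max_{h\in H}E(x_h\mid B)>0 .$$

*Proof.* Write the polynomial in (3) as $z^qp_0(z)$ with $p_0(0)\ne0$. For $B\in\mathcal Y_0$, let $f_h^B=E(x_h\mid B)$. From $h=q$ onwards, $f^B$ satisfies the recurrence with characteristic polynomial $(z-1)p_0(z)$. Let $l$ be its degree and $\sigma_i$ its roots. By mixing, $f_h^B\to Ex_0>0$.

Choose $D\ge1$ such that $(\sigma_i/\sigma_j)^D=1$ whenever $\sigma_i/\sigma_j$ is a root of unity. For $0\le d<D$, let $V_d$ be the real span of the sequences $(f^B_{q+d+Ds})_{s\ge0}$ as $B$ varies. This space is finite-dimensional. Its elements are recurrence sequences of order at most $l$ with roots among the $\sigma_i^D$, so they are nondegenerate.

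Let $N=q+D(N_l+1)$. Any set $H$ of this size has more than $N_l$ elements in one of the progressions $q+d+Ds$. By Schmidt's theorem, the largest absolute value at these elements is a norm on $V_d$. The limit as $s\to\infty$ is a linear functional on $V_d$, so it is bounded in this norm. Hence $Ex_0\le C\max_{h\in H}f_h^B$ for a constant $C$ that does not depend on $B$. ∎

*Part (i).* By Lemma 1, the expectations in (4) can be dropped, which gives $A(F)X+a(F)r\equiv0$. Multiply by the adjugate of $A(F)$. With $d=\det A$ and $b=-\operatorname{adj}(A)\,a$,

$$d(F)X-b(F)r\equiv0, \tag{11}$$

and $\theta_i=b_i/d$ for $i\le k-1$. The first $k-1$ rows of (11) are properties of the law of $\{Y_t\}$. An observationally equivalent structure therefore gives $\tilde d(F)y_i-\tilde b_i(F)r\equiv0$ for the same process. Eliminating $y_i$,

$$(d\tilde b_i-\tilde db_i)(F)\,r\equiv0 .$$

If $r$ has infinite order, Lemma 1(ii) implies $d\tilde b_i=\tilde db_i$, that is, $\tilde\theta_i=\theta_i$.

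*Part (ii).* If $r\equiv0$, then (11) and Lemma 1 give $X\equiv0$, and hence $\nu\equiv0$. Let $\tilde\nu_t=E(\nu_t\mid\mathcal Y_t)$. Then $\nu-\tilde\nu\equiv0$, with $p=1$, so $\tilde\nu\equiv0$.

Set $\tilde{\mathcal F}_t=\mathcal Y_t$, $\tilde w_t=0$ and $\tilde r_t^*=r_t-\tilde\nu_t$. Since $\tilde\nu_t\ge0$, and $\tilde\nu_t=0$ when $r_t>0$, we have $r_t=\max(\tilde r_t^*,0)$. Given any coefficients, define $\tilde c+\tilde\xi_t$ as the left-hand side of (4). By Lemma 1, $\tilde\xi$ has finite order relative to $\tilde{\mathcal F}_t$. This structure has the same observed process.

*Part (iii).* Suppose $r\equiv0$, so that $\nu\equiv0$ as in part (ii). Let $N$ be large enough for Lemma 2 to apply to both. Assumption 3 gives $2N$ dates and a sequence of events along which the smaller of the two forecasts tends to zero at each date. Pass to a subsequence along which the smaller forecast at each date is always that of the same variable. Then the forecasts of one variable tend to zero at $N$ dates, which contradicts Lemma 2. ∎

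For Remark 4 to Proposition 1, note that $E(\nu_h\mid B)$ satisfies the recurrence with polynomial $(z-1)p(z)$. If $\deg p<N$ and the sequence vanishes at $h=1,\dots,N$, it vanishes at all later dates. This contradicts $E\nu_0>0$.

### A.2 Proof of Proposition 2

In each case I construct observed events along which the forecast of the wedge tends to zero at each of infinitely many later dates. This implies Assumption 3. Write $x^\pm=\max(\pm x,0)$. Note that $|G(0)|\le K$, and that $G^0(e)=\lim_{x\to\infty}G(xe)/x$ is also $K$-Lipschitz.

**Case (a).** The proof uses the single big jump principle from the theory of heavy tails. The difficulty is that other shocks, or older ones, may imitate shock 1 for a while.

*Step 1: separating the responses.* For each of the $2m$ types $\tau=(i,\pm)$, let $Z_h^\tau$ be the value of $G^0$ at the array with $e_{ih}=\pm1$ and zeros elsewhere. Set $Z_h^\tau=0$ for $h<0$. Let $Y_h^\tau$ be $Z_h^\tau$ with its last element replaced by its positive part.

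If the sequence $Y^\tau$ is not zero, let $o(\tau)$ be the date of its first nonzero term, and define

$$\chi_\tau=|Y^\tau_{o(\tau)}|,\qquad Q_s^\tau=Y^\tau_{o(\tau)+s}/\chi_\tau .$$

Then $Q_s^\tau=0$ for $s<0$, $|Q_0^\tau|=1$, and $|Q_s^\tau|\le K_1\rho^s$ for some $K_1\ge1$. Write $Q=Q^{(1,+)}$. Its last element $q_s$ is positive for infinitely many $s$.

There are finitely many types, so we can choose $T\ge0$ such that any $Q^\tau$ that agrees with $Q$ up to date $T$ equals $Q$. For a path $W$, define $\|W\|_T=\sup_{s\le T}\rho^{|s|}|W_s|$.

I claim that there is a $\delta\in(0,1/4)$ with the following property. If $W_s=xY^\tau_{s-u}$ for some $x\ge0$, $\tau$ and $u\in\mathbb Z$, and $R>0$, then

$$\|W-RQ\|_T\le2\delta R\quad\Longrightarrow\quad W=x'Q\ \text{ for some }x'\ge R/2 . \tag{12}$$

By scaling, take $R=1$. The inequality at $s=0$ gives $|W_0|\ge1/2$. So $W_s=x'Q^\tau_{s-v}$ for some $v\le0$, and $K_1\rho^{|v|}x'\ge1/2$. If $v<0$, the inequality at $s=v$ gives $\rho^{|v|}x'\le2\delta$, which is impossible when $\delta<1/(4K_1)$. Hence $v=0$ and $|x'-1|\le2\delta$. It follows that $|Q_s^\tau-Q_s|\le2\delta(\rho^{-T}+K_1)$ for $0\le s\le T$. For $\delta$ small, finiteness of the set of types forces $Q^\tau=Q$. This proves (12).

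Define the observed event

$$B_R=\{\|Y-RQ\|_T\le\delta R\}\in\mathcal Y_T .$$

*Step 2: the shocks other than the largest.* Let $\zeta_{iu}=\rho^{|u|}|\varepsilon_{iu}|$ for $u\in\mathbb Z$, and let $S=\sum\zeta_{iu}$ and $S'=S-\max\zeta_{iu}$. Let $\Gamma$ be the sum of $\zeta_{iu}\zeta_{i'u'}$ over ordered pairs of distinct indices. By independence and Minkowski's inequality, $E\Gamma^\omega<\infty$. Also,

$$\Gamma=S^2-\sum\zeta_{iu}^2\ge SS' .$$

On $\{S'>x\}$ we therefore have $\Gamma>x^2$ and $S\le\Gamma/x$. Thus

$$E\left[S\,1\{S'>x\}\right]\le x^{1-2\omega}E\left[\Gamma^\omega1\{\Gamma>x^2\}\right]=o(x^{1-2\omega}). \tag{13}$$

*Step 3: the wedge on $B_R$.* Take any $(i,u)$, and let $\tau$ be the type given by $i$ and the sign of $\varepsilon_{iu}$. Since $\rho^{|s|}\rho^{s-v}\le\rho^{|v|}$ for $v\le s$, (6) implies

$$\rho^{|s|}\left|Y_s-|\varepsilon_{iu}|\,Y^\tau_{s-u}\right|\le K+K(S-\zeta_{iu})\quad\text{for all }s. \tag{14}$$

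Fix $s>T$ with $q_s>0$, and let $\delta'=\min(\delta,\rho^sq_s/4)$. Suppose $B_R$ occurs and $K+KS'\le\delta'R$. Apply (14) to the largest $\zeta_{iu}$. The resulting single-shock path satisfies the premise of (12), so

$$r_s\ge Rq_s/2-\rho^{-s}\delta'R>0,$$

and $\nu_s=0$. In all cases, $\nu_s\le\rho^{-s}K(1+S)$. By (13),

$$E\left(\nu_s1_{B_R}\right)=o(R^{1-2\omega}). \tag{15}$$

*Step 4: the probability of $B_R$.* Let $u=-o(1,+)$ and $\chi=\chi_{(1,+)}$. By (14), $B_R$ occurs if

$$|\chi\varepsilon_{1u}-R|\le\frac{\delta R}{2K_1}\qquad\text{and}\qquad K+K(S-\zeta_{1u})\le\frac{\delta R}{2}.$$

These events are independent, and the probability of the second tends to one. If the probability of the first were $o(R^{1-2\omega})$, summing over a geometric sequence of values of $R$ would give $\Pr(\varepsilon_{1u}>x)=o(x^{1-2\omega})$, contrary to (a).

So there is a sequence $R\to\infty$, not depending on $s$, along which $R^{2\omega-1}\Pr(B_R)$ is bounded away from zero. By (15), $E(\nu_s\mid B_R)\to0$ along it for every $s>T$ with $q_s>0$. By stationarity, date $T$ can be shifted to date 0.

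**Case (b).** Let $B_R=\{r_0\ge R\}$. If $S$ is a weighted sum of the $|\varepsilon_{iu}|$, with nonnegative weights of total $\Lambda>0$, Jensen's inequality gives $E\exp(S^2/4\Lambda^2)\le\sqrt2$. Hence

$$\Pr(S>x)\le\sqrt2\exp(-x^2/4\Lambda^2). \tag{16}$$

By (6), $r_0^*$ is at most $K$ plus a sum of this form. It is also at least $c_1\varepsilon_{10}$ minus a finite random variable independent of $\varepsilon_{10}$, when $\varepsilon_{10}\ge0$. So there are $c_2,c_3>0$ such that, for large $R$,

$$e^{-c_3R^2}\le\Pr(B_R)\le e^{-c_2R^2}. \tag{17}$$

*Step 1: shock 1 is large on $B_R$.* Let $\delta=c_1c_2/3$ and $d=c_1\delta$. There are arbitrarily large $R$ such that

$$\Pr(B_{(1+d)R})\le e^{-c_2dR^2}\Pr(B_R). \tag{18}$$

Otherwise, along $R_l=(1+d)^lR_0$ with $R_0$ large, we would have

$$-\log\Pr(B_{R_l})\le C+c_2d\sum_{i<l}R_i^2\le C+c_2R_l^2/2,$$

contrary to (17). From now on, $R\to\infty$ through values that satisfy (18).

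Adding $\delta R$ to $\varepsilon_{10}$ maps $B_R\cap\{\varepsilon_{10}\le\delta R\}$ into $B_{(1+d)R}$. On the former set, it multiplies the Normal density by at least $e^{-3\delta^2R^2/2}$. Since $c_2d=3\delta^2$, (18) gives

$$\Pr(\varepsilon_{10}\le\delta R\mid B_R)\le e^{-3\delta^2R^2/2}. \tag{19}$$

*Step 2: shock 1 dominates at long horizons.* For $h\ge1$, the slope conditions and (6) give

$$r_h^*\ge c_1\rho_1^h\varepsilon_{10}^+-V_h-K\rho_2^hS,$$

where

$$V_h=K+K\sum_{i\in I,\,u\le0}\rho^{h-u}\varepsilon_{iu}^-+K\sum_{i}\sum_{u=1}^h|\varepsilon_{iu}|,\qquad S=\sum_{i\notin I,\,u\le0}\rho_2^{-u}|\varepsilon_{iu}| .$$

With $x=c_1\rho_1^h\delta R/2$, it follows that

$$\nu_h\le(V_h-x)^++(K\rho_2^hS-x)^++2x\,1\{\varepsilon_{10}\le\delta R\}.$$

I bound the expectation of each term given $B_R$.

The first term is nonincreasing in the variables $\{\varepsilon_{iu}:i\in I,u\le0\}$, while $1_{B_R}$ is nondecreasing in them. Apart from these variables, the two depend on disjoint sets of shocks. Harris's (1960) inequality states that a nonincreasing and a nondecreasing function of independent variables have nonpositive covariance. So the conditional expectation is at most $E(V_h-x)^+$, which tends to zero.

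By (17), the conditional expectation of the second term is at most

$$K\rho_2^he^{c_3R^2}E(S-C_hR)^+,\qquad C_h=\frac{c_1\delta}{2K}\left(\frac{\rho_1}{\rho_2}\right)^h .$$

Since $C_h\to\infty$, (16) shows that this tends to zero as $R\to\infty$ for every sufficiently large $h$.

The conditional expectation of the third term tends to zero by (19). Thus $E(\nu_h\mid B_R)\to0$ for all large $h$.

**Case (c).** Let $B=\{r_{-1}>0,\dots,r_{-q}>0\}$. For $R>0$, the event $B_R=B\cap\{r_0>0,\ \varepsilon_{10}>R\}$ is in $\mathcal Y_0$. Let

$$V_h=K+K\sum_{u\le h,\ (i,u)\ne(1,0)}\rho^{h-u}|\varepsilon_{iu}| .$$

This variable is integrable, and $(V_h,1_B)$ is independent of $\varepsilon_{10}$. By (6), $r_h^*\ge g_h\varepsilon_{10}-V_h$ when $\varepsilon_{10}>0$. Therefore, if $g_h>0$,

$$E(\nu_h\mid B_R)\le\frac{\Pr(\varepsilon_{10}>R)\,E(V_h-g_hR)^+}{\Pr(\varepsilon_{10}>R)\,\Pr(B\cap\{V_0<g_0R\})}\to0 .\qquad∎$$

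### A.3 Proof of Proposition 3

Write an array as $e=(e_0,e_1,\dots)$, with $e_j\in\mathbb R^m$. For a function $f$ of $e$, define

$$Lf(e)=f(e_1,e_2,\dots),\qquad\Pi f(e)=Ef(\varepsilon,e_0,e_1,\dots),\qquad\Pi_0f(e)=f(0,e_0,e_1,\dots).$$

The operator $L$ multiplies Lipschitz constants by at most $\rho^{-1}$, and $\Pi$ and $\Pi_0$ do not increase them. Let $\psi(e)=\sum\psi_{ij}e_{ij}$ have Lipschitz constant $K_0$, and let $\mu_*$ be the last element of $\mu$. Define

$$\mathcal Tf=\mu_*+\psi+\sum_{j,h}m_{jh}L^j\Pi^h(f^-),\qquad\mathcal T_0f=\psi+\sum_{j,h}m_{jh}L^j\Pi_0^h(f^-).$$

The last row of (7) holds if $G_*=\mathcal TG_*$. Both maps preserve the Lipschitz bound $K_*=K_0/(1-\kappa(\rho))$.

On the complete space of positively homogeneous $K_*$-Lipschitz functions, with the distance $\sup_{e\neq0}|f(e)-f'(e)|/\|e\|$, the map $\mathcal T_0$ is a contraction. Let $f^0$ be its fixed point.

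For any $K_*$-Lipschitz $f$ and all $h$,

$$|\Pi^hf-\Pi_0^hf|\le\frac{K_*\sum_iE|\varepsilon_{it}|}{1-\rho}.$$

So $\mathcal T$ maps the set of $K_*$-Lipschitz functions at a bounded distance from $f^0$ into itself. It is a contraction there in the supremum distance. Let $G_*$ be its fixed point.

The other rows of (7) define the other elements of $G$. The same formulas, with $\mu$, $\Pi$ and $G_*$ replaced by $0$, $\Pi_0$ and $f^0$, define $G^0$. The same bounds give (6).

For (i), the sequence $g$ solves

$$g_h=\psi_{1h}+\sum_{j\le h}\sum_{l\ge0}m_{jl}\,g^-_{h-j+l}.$$

The right-hand side is a contraction on bounded sequences, and a nonnegative $(\psi_{1h})$ is its fixed point.

For (ii), suppose $f$ is nondecreasing in every $e_{ij}$ for the given $i$. Then so are $\mathcal Tf-\psi$ and $\mathcal T_0f-\psi$, and hence $\mathcal Tf$ and $\mathcal T_0f$.

For (iii), if $|\psi_{ij}|\le K_2\rho_2^j$, both maps preserve the slope bounds $K_2\rho_2^j/(1-\kappa(\rho_2))$.

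These properties pass to $f^0$ by iterating $\mathcal T_0$ from zero, and then to $G_*$ by iterating $\mathcal T$ from $f^0$. ∎

### A.4 Proof of Proposition 4

Let $P_y$ be the first $k-1$ columns of $P$. It is nonsingular by Assumption 1, and $P=P_y\,(I,-\theta)$. Both structures have the same $\theta$ by Proposition 1, so $\tilde P=UP$ with $U=\tilde P_yP_y^{-1}$.

The Laurent polynomials form a principal ideal domain, and the maximal minors of $P$ have no common zero in $\mathbb C\setminus\{0\}$. By the Smith normal form, $P$ has a right inverse $P^\sharp$ with Laurent polynomial elements. So $U=\tilde PP^\sharp$ is a Laurent polynomial matrix. Write $U=\sum_{j\ge j_0}U_jz^j$ with $U_{j_0}\ne0$.

Let $f_t=P(F)Y_t-c$ and $\tilde f_t=\tilde P(F)Y_t-\tilde c$. Both have mean zero, so $\tilde f_t=U(F)f_t$. By (8) and Assumption 4,

$$E(f_t\mid\mathcal Y_t)=E(\eta_t\mid\mathcal Y_t),\qquad E(f_s\mid\mathcal Y_t)=E(\tilde f_s\mid\mathcal Y_t)=0\quad\text{for }s>t .$$

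If $j_0<0$, then

$$0=E(\tilde f_t\mid\mathcal Y_{t+j_0})=U_{j_0}E(\eta_{t+j_0}\mid\mathcal Y_{t+j_0}),$$

contrary to Assumption 4. So $U$ is a polynomial matrix, and by symmetry so is $U^{-1}$. It follows that $P(F)\Delta Y_t=0$ for all $t\ge0$ if and only if $\tilde P(F)\Delta Y_t=0$ for all $t\ge0$. ∎

### A.5 Proof of Proposition 5

Solve $A(z)X+a(z)r=0$ over the field of rational functions, and let $s=(1-\lambda)r+\lambda r^*$. By definition, $y=\bar\theta s$ and $r^*=\ell s$, so $(1-\lambda\ell)s=(1-\lambda)r$. By the formula for a partitioned determinant, $\det A$ is a nonzero multiple of $1-\lambda\ell$. Hence $1-\lambda\ell\neq0$, which gives (10).

By (11) and Lemma 1, $y\equiv0$ if and only if $b_i(F)r\equiv0$ for all $i\le k-1$. Since $r$ has infinite order, this holds if and only if $\theta=0$, which by (10) means $\lambda=1$. If $\lambda\neq1$, then $\bar\theta_i/\bar\theta_j=\theta_i/\theta_j$, which is identified. ∎
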